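# The real Hitchin system without spectral curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baraglia and Schaposnik showed that an anti-holomorphic involution of a Riemann surface defines an $(A,B,A)$-brane in the moduli space of Higgs bundles. They also showed that the Hitchin map makes this brane a real integrable system, provided it contains smooth points. Their proof rests on the complete integrability of the complex Hitchin system, and they find smooth points for the classical groups by means of spectral curves. We give a direct proof for every connected reductive group. Complete integrability is replaced by Sard's theorem and linear algebra, and the spectral curves by one $2\times2$ matrix.

## 1. Statement and previous work

Let $\Sigma$ be a compact connected Riemann surface of genus at least $2$, with canonical bundle $K_\Sigma$ and an anti-holomorphic involution $f$. Let $G$ be a connected complex reductive group of rank $r$, with maximal compact subgroup $U$. Write $y\mapsto y^*$ for the antilinear involution of $\mathfrak g$ that is $-1$ on $\mathfrak u$. Fix an invariant symmetric bilinear form $k$ on $\mathfrak g$ with $k(y^*,y)>0$ for $y\ne0$.

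Consider triples $(P,A,\Phi)$, where $P$ is a principal $U$-bundle, $A$ is a connection on $P$, and $\Phi\in\Omega^{1,0}(E)$ with $E=P\times_U\mathfrak g$. Let $\mathcal M$ be the moduli space of solutions of Hitchin's equations
$$\bar\partial_A\Phi=0,\qquad F_A+[\Phi,\Phi^*]=0 .$$
Its smooth locus $\mathcal M^s$ consists of the simple solutions, those whose automorphism group is the centre of $U$. Pulling back the flat connection $\nabla=\nabla_A+\Phi+\Phi^*$ by $f$ gives the involution
$$\iota(P,A,\Phi)=(f^*P,\;f^*A,\;f^*\Phi^*)$$
of $\mathcal M$. Let $\mathcal L$ be its fixed set, and put $\mathcal L^s=\mathcal L\cap\mathcal M^s$.

Choose free homogeneous generators $p_1,\dots,p_r$ of $\mathbb C[\mathfrak g]^G$ that are real on $i\mathfrak u$. Put $d_j=\deg p_j$ and $p=(p_1,\dots,p_r):\mathfrak g\to\mathbb C^r$. The Hitchin map is
$$h:\mathcal M\to\mathcal B=\bigoplus_j H^0(\Sigma,K_\Sigma^{d_j}),\qquad h(P,A,\Phi)=p(\Phi).$$
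Let $L\subset\mathcal B$ be the fixed space of the antilinear involution $c(a)=f^*\bar a$.

**Theorem.**

**(a)** $\mathcal L^s$ is an $(A,B,A)$-brane: it is a submanifold of $\mathcal M^s$, complex for $J$ and Lagrangian for $\omega_I$ and $\omega_K$. Moreover $h(\mathcal L)\subset L$.

**(b)** $h:\mathcal L\to L$ is a Lagrangian fibration with singularities. Precisely, there is a dense Zariski-open set $L^\circ\subset L$ such that:

- the set $\mathcal L^\circ=\mathcal L\cap h^{-1}(L^\circ)$ lies in $\mathcal L^s$;
- $h:\mathcal L^\circ\to L^\circ$ is a proper submersion with $\omega_J$-Lagrangian fibres;
- each of these fibres is a finite disjoint union of tori of dimension $\dim L$.

**(c)** $\mathcal L^\circ$ is non-empty. In particular, $\mathcal L$ always contains smooth points.

### Previous proofs

Parts (a) and (b) are Theorems 14 and 17 of Baraglia and Schaposnik [BS], where (b) is stated under the hypothesis that $\mathcal L$ contains smooth points. For $f$ without fixed points, (a) is also due to Ho, Wilkin and Wu [HWW]. The construction is generalised and studied further in [BS2, BG, BGH, SS]. I know of no other proof of (b), and the sequel [BS2] refers back to the original one.

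That proof starts from the complete integrability of the complex Hitchin system. Hitchin [H2] proved this for the classical groups using spectral curves. The general case rests on cameral covers or on the global nilpotent cone [Fa, Gi]. A power-series argument then passes from the complex system to the real one. One also needs to know that the generic fibre avoids the singular points of $\mathcal M$, which the proof in [BS] leaves implicit.

Smooth points are found in [BS, §7] by computing $\iota$ on Jacobians and Prym varieties of spectral curves and choosing an $f$-invariant spin structure. This is carried out for $GL_n$ and $SL_n$ and indicated for the other classical groups. The equivariant Hitchin section of [ALS] gives another source of fixed points.

### What is new

The contribution is the proof of (b) and (c). It uses one condition: a Higgs field is *everywhere regular* if all its values are regular elements of $\mathfrak g$.

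| Step | Earlier route | Here |
|---|---|---|
| The generic fibre is smooth and lies in $\mathcal M^s$ | theory of the complex Hitchin fibration, then power series | Sard's theorem and one determinant (Lemmas 1–3) |
| The fibres are Lagrangian | Hitchin's integrability theorem | three equal subspaces of $\mathfrak g$ (Lemma 3) |
| Smooth real points exist | spectral data and spin structures, group by group | one $2\times2$ matrix, for all $G$ (§6) |

The proof uses no result of [BS] and does not assume the integrability theorem. It needs no spectral curve, cameral cover, discriminant, abelian variety or spin structure, and not even the equality $\dim\mathcal M=2\dim\mathcal B$. Part (a) was already short, and its proof here is the argument of [BS, HWW] in compact form. The final appeal to Liouville–Arnold is also as in [BS].

Everywhere regular Higgs fields are central to the work of Donagi–Gaitsgory [DG] and Ngô [Ng, §4]. Their relation to smoothness of $h$ appears in Biswas–Ramanan [BR]. The conclusions of Lemmas 1–3 for generic fibres are known from that theory and from [Fa], and [CNS, Lemma 6.2] is a version of Lemma 2 for regular nilpotent fields. I have not found the proofs of Lemmas 1 and 2, or the argument of §6, in the literature. The proof of Lemma 1 is modelled on Thom's parametric transversality argument.

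## 2. Standard facts

**F1. The hyperkähler quotient** [H1, §§5–6; S1]. Describe a tangent vector to the affine space of pairs $(A,\Phi)$ by the variation $\alpha\in\Omega^1(E)$ of $\nabla$. The $L^2$ metric $g$ and the operators
$$I\alpha=-\star\alpha^*,\qquad J\alpha=i\alpha,\qquad K=IJ$$
descend to a hyperkähler structure on $\mathcal M^s$. Its Kähler forms are $\omega_I=g(I\cdot,\cdot)$, and likewise $\omega_J$ and $\omega_K$. In the complex structure $I$, the tangent space at $(A,\Phi)$ is
$$T=\frac{\{(\beta,\varphi)\in\Omega^{0,1}(E)\oplus\Omega^{1,0}(E)\;:\;\bar\partial_A\varphi+[\beta,\Phi]=0\}}{\{(\bar\partial_A\xi,\,[\Phi,\xi])\;:\;\xi\in\Omega^0(E)\}},$$
and $\omega_J+i\omega_K$ is a non-zero constant multiple of
$$\Omega\big((\beta,\varphi),(\beta',\varphi')\big)=\int_\Sigma k(\beta\wedge\varphi')-k(\beta'\wedge\varphi).$$

**F2. Properness** [H1; Fa, §II; S2]. The map $h:\mathcal M\to\mathcal B$ is proper.

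**F3. Regular elements** [K2, Theorem 9]. In a reductive Lie algebra of rank $r$, every element $y$ satisfies $\dim\ker\operatorname{ad}y\ge r$. It is called *regular* if equality holds, and this happens exactly when $dp_y$ is onto.

By invariance of $p$ and $k$, we have $dp_y\circ\operatorname{ad}y=0$ and $\operatorname{ad}y$ is skew for $k$. Counting dimensions, for regular $y$ we get
$$\ker dp_y=\operatorname{im}\operatorname{ad}y=(\ker\operatorname{ad}y)^\perp. \tag{1}$$

**F4. Liouville–Arnold** [Ar, §49]. If a submersion from a symplectic manifold to $\mathbb R^n$ has Lagrangian fibres, then every compact connected component of a fibre is an $n$-torus.

Two more facts are used only for (c).

**F5. Rank two** [H1, Theorems 2.7 and 4.3; S1]. The complex gauge orbit of a stable $SL_2(\mathbb C)$-Higgs bundle contains a solution of Hitchin's equations, unique up to unitary gauge transformations.

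**F6. The principal $SU(2)$** [K1]. There is a homomorphism $SU(2)\to U$ whose complexified differential sends every non-zero element of $\mathfrak{sl}_2(\mathbb C)$ to a regular element of $\mathfrak g$. Indeed, the members of a principal $\mathfrak{sl}_2$-triple are regular, and every non-zero element of $\mathfrak{sl}_2(\mathbb C)$ is conjugate to a multiple of a member of the standard triple.

## 3. Proof of (a)

The differential of $\iota$ is induced by $\alpha\mapsto f^*\alpha$. Since $f$ is conformal and reverses orientation, $f^*$ preserves the $L^2$ norm of $1$-forms and anticommutes with $\star$. It commutes with multiplication by $i$ and with $\alpha\mapsto\alpha^*$. By F1, $\iota$ is therefore an isometry of $\mathcal M^s$ that commutes with $J$ and anticommutes with $I$ and $K$.

At a fixed point, split $T$ into the orthogonal $\pm1$-eigenspaces $T^\pm$ of $d\iota$. The exponential map shows that $\mathcal L^s$ is a submanifold with tangent space $T^+$. The operator $J$ preserves $T^+$, while $I$ and $K$ map it onto $T^-=(T^+)^\perp$. So $\mathcal L^s$ is complex for $J$ and Lagrangian for $\omega_I$ and $\omega_K$. In particular, $\omega_J$ is symplectic on $\mathcal L^s$.

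Finally, $p(y^*)=\overline{p(y)}$ because $p$ is real on $i\mathfrak u$. Hence
$$h\circ\iota=c\circ h, \tag{2}$$
and $h(\mathcal L)\subset L$. ∎

## 4. Everywhere regular Higgs fields

The involution plays no role in this section.

**Lemma 1.** *There is a non-zero polynomial $D$ on $\mathcal B$ such that every Higgs field $\Phi$ with $D(p(\Phi))\neq0$ is everywhere regular.*

*Proof.* Let $\eta\ne0$ be a holomorphic $1$-form, and let $\Sigma_\eta$ be the complement of its zeros. For $a\in\mathcal B$ put $\hat a=(a_j/\eta^{d_j})_j:\Sigma_\eta\to\mathbb C^r$. For each $x\in\Sigma_\eta$ the linear map $a\mapsto\hat a(x)$ is onto, as one sees by taking $a_j\in\mathbb C\,\eta^{d_j}$. Hence
$$Z=\{(a,x,y)\in\mathcal B\times\Sigma_\eta\times\mathfrak g\;:\;\hat a(x)=p(y)\}$$
is a smooth algebraic variety. Its tangent vectors at $(a,x,y)$ are the triples $(b,u,v)$ with
$$\hat b(x)=dp_y(v)-d\hat a_x(u). \tag{3}$$
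By the algebraic Sard theorem [Ha, III.10.7], some non-zero polynomial $D_\eta$ vanishes on all critical values of the projection $Z\to\mathcal B$.

Suppose that $a=p(\Phi)$ satisfies $D_\eta(a)\ne0$, and let $x\in\Sigma_\eta$. In a holomorphic trivialisation near $x$, write $\Phi=Y\eta$ and put $y=Y(x)$. Then $\hat a=p\circ Y$, so $(a,x,y)$ lies in $Z$. It is not a critical point, so for every $b\in\mathcal B$ equation (3) has a solution $(u,v)$. By the chain rule, (3) reads
$$\hat b(x)=dp_y\big(v-dY_x(u)\big).$$
Since $\hat b(x)\in\mathbb C^r$ is arbitrary, $dp_y$ is onto. By F3, $y$ is regular.

As $K_\Sigma$ has no base points, finitely many sets $\Sigma_\eta$ cover $\Sigma$. Let $D$ be the product of the corresponding $D_\eta$. ∎

**Lemma 2.** *A solution with everywhere regular Higgs field lies in $\mathcal M^s$.*

*Proof.* Let $s$ be an automorphism, that is, a parallel unitary gauge transformation fixing $\Phi$. The kernel $E_0$ and image $E_1$ of $\operatorname{Ad}s-1$ are parallel subbundles, hence holomorphic. We have $E=E_0\oplus E_1$, and $\operatorname{ad}\Phi$ preserves both summands.

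Each $s(x)$ lies in a maximal torus of $U$, so its centraliser $(E_0)_x$ is a reductive Lie algebra of rank $r$. This algebra contains $\Phi(x)$, so the kernel of $\operatorname{ad}\Phi(x)$ on $(E_0)_x$ already has dimension at least $r$. By regularity, $\operatorname{ad}\Phi(x)$ is injective on $(E_1)_x$.

Thus the determinant of $\operatorname{ad}\Phi:E_1\to E_1\otimes K_\Sigma$ is a nowhere vanishing section of $K_\Sigma^{\operatorname{rk}E_1}$. Since $\deg K_\Sigma>0$, this forces $E_1=0$. So $s$ is central. ∎

**Lemma 3.** *At a solution with everywhere regular Higgs field, $dh:T\to\mathcal B$ is onto and its kernel is Lagrangian for $\Omega$.*

*Proof.* We have $dh(\beta,\varphi)=dp_\Phi(\varphi)$. By F3 and (1),
$$E\xrightarrow{\ \operatorname{ad}\Phi\ }E\otimes K_\Sigma\xrightarrow{\ dp_\Phi\ }\bigoplus_jK_\Sigma^{d_j}\longrightarrow0$$
is a fibrewise exact sequence of holomorphic bundle maps of constant rank. It is therefore exact on smooth sections and on smooth $(0,1)$-forms.

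Given $b\in\mathcal B$, choose a smooth $\varphi$ with $dp_\Phi(\varphi)=b$. Then $dp_\Phi(\bar\partial_A\varphi)=\bar\partial b=0$, so $\bar\partial_A\varphi=-[\beta,\Phi]$ for some $\beta$. The pair $(\beta,\varphi)$ is a tangent vector with image $b$. Hence $dh$ is onto.

Let $N\subset T$ be the space of classes of pairs $(\beta',0)$. Here $\beta'$ ranges over all $(0,1)$-forms with values in $\ker\operatorname{ad}\Phi$. By F1, the class of a tangent vector $(\beta,\varphi)$ lies

- in $\ker dh$ exactly when $\varphi$ takes values in $\ker dp_\Phi$;
- in $N$ exactly when $\varphi$ takes values in $\operatorname{im}\operatorname{ad}\Phi$;
- in the $\Omega$-orthogonal complement $N^\Omega$ exactly when $\varphi$ takes values in $(\ker\operatorname{ad}\Phi)^\perp$.

By (1), these three conditions are the same. So $\ker dh=N=N^\Omega$. ∎

## 5. Proof of (b)

Consider a point of $\mathcal L$ with everywhere regular Higgs field. By Lemma 2 it lies in $\mathcal L^s$. We claim that at this point
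$$dh:T^+\to L\quad\text{is onto, and its kernel is Lagrangian in }(T^+,\omega_J). \tag{4}$$

Given $b\in L$, Lemma 3 provides $t\in T$ with $dh(t)=b$. By (2), the vector $\tfrac12(t+d\iota\,t)\in T^+$ also maps to $b$.

The space $N=\ker dh$ is preserved by $I$ and by $d\iota$, which anticommute. So $N\cap T^+$ has half the dimension of $N$, just as $T^+$ has half the dimension of $T$. By Lemma 3, $\dim N=\frac12\dim T$ and $\omega_J$ vanishes on $N$. Thus $N\cap T^+$ is isotropic of half dimension in $T^+$. This proves (4).

Now put $L^\circ=\{a\in L: D(a)\ne0\}$. Since $\mathcal B=L\oplus iL$, the polynomial $D$ does not vanish identically on $L$. So $L^\circ$ is Zariski-open and dense in $L$.

By Lemma 1, every point of $\mathcal L^\circ$ has everywhere regular Higgs field. Hence $\mathcal L^\circ$ is an open subset of $\mathcal L^s$, and by (4) the map $h:\mathcal L^\circ\to L^\circ$ is a submersion with Lagrangian fibres. It is proper by F2, because $\mathcal L$ is closed in $\mathcal M$. Each fibre is therefore a compact manifold. It has finitely many components, and by F4 they are tori of dimension $\dim L$. ∎

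## 6. Proof of (c)

Call a holomorphic $1$-form $\eta$ *real* if $f^*\bar\eta=\eta$. The real forms span $H^0(K_\Sigma)$ over $\mathbb C$, so those vanishing at a given point form a proper real subspace. Choose a real form $\eta_1\neq0$, and then a real form $\eta_2$ that vanishes at none of the finitely many zeros of $\eta_1$. The two forms are linearly independent. On the trivial bundle $\mathcal O^2$, put
$$\Phi_0=\begin{pmatrix}\eta_1&\eta_2\\ \eta_2&-\eta_1\end{pmatrix}.$$
Then $\Phi_0$ vanishes nowhere, and $f^*\Phi_0^*=\Phi_0$.

This Higgs bundle is stable. Indeed, a line subbundle of $\mathcal O^2$ of non-negative degree is a constant line. If it were $\Phi_0$-invariant, it would be a common eigenline of $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and there is none.

By F5 there is a map $\gamma:\Sigma\to SL_2(\mathbb C)$ such that
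$$(\bar\partial_A,\Phi)=\gamma\,(\bar\partial,\Phi_0)\,\gamma^{-1}$$
solves Hitchin's equations. Taking adjoints gives $(\partial_A,\Phi^*)=(\gamma^*)^{-1}(\partial,\Phi_0^*)\,\gamma^*$. Pulling back by $f$ then gives
$$(\bar\partial_{f^*A},\,f^*\Phi^*)=\delta\,(\bar\partial,\Phi_0)\,\delta^{-1},\qquad \delta=(\gamma^*)^{-1}\circ f .$$
So $\iota(A,\Phi)$ is a solution in the same complex gauge orbit as $(A,\Phi)$. By the uniqueness in F5, the two are unitarily gauge equivalent.

Now extend the structure group along the homomorphism $SU(2)\to U$ of F6. This preserves Hitchin's equations and commutes with pullback by $f$, so it gives a point of $\mathcal L$. Its Higgs field is everywhere regular, because $\Phi$ vanishes nowhere. By Lemma 2 and (4), this point lies in $\mathcal L^s$ and $h:\mathcal L^s\to L$ is a submersion there. Thus $h(\mathcal L)$ contains a non-empty open subset of $L$, which must meet $L^\circ$. ∎

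## 7. Two remarks on scope

**Empty fibres.** As in [BS, Theorem 17], we do not assert that every fibre over $L^\circ$ is non-empty. By Ehresmann's theorem the number of tori is constant on each component of $L^\circ$, and by (c) it is not always zero. The formulas for this number in [BS, §8] are separate results and are not treated here.

**Density.** In the course of their proof, Baraglia and Schaposnik also observe that $h$ is a submersion at a generic point of $\mathcal L^s$. They use the fact that $h$ is a submersion somewhere on each component of $\mathcal M^s$ (see [H2], [Fa] and [Gi, Corollary 9]). Our proof of the Theorem does not need this fact, but with it we recover their observation as follows. The $I$-holomorphic function $D\circ h$ is then not identically zero on any component of $\mathcal M^s$. Since $T=T^+\oplus IT^+$ along $\mathcal L^s$, the identity theorem shows that it cannot vanish on a non-empty open subset of $\mathcal L^s$. So $\mathcal L^\circ$ is dense in $\mathcal L^s$.

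## References

[ALS] D. Alessandrini, G.-S. Lee, F. Schaffhauser, *Hitchin components for orbifolds*, arXiv:1811.05366.

[Ar] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed., Springer, 1989.

[BS] D. Baraglia, L. P. Schaposnik, *Higgs bundles and (A,B,A)-branes*, arXiv:1305.4638.

[BS2] D. Baraglia, L. P. Schaposnik, *Real structures on moduli spaces of Higgs bundles*, arXiv:1309.1195.

[BG] I. Biswas, O. García-Prada, *Anti-holomorphic involutions of the moduli spaces of Higgs bundles*, arXiv:1401.7236.

[BGH] I. Biswas, O. García-Prada, J. Hurtubise, *Higgs bundles, branes and Langlands duality*, arXiv:1707.00392.

[BR] I. Biswas, S. Ramanan, *An infinitesimal study of the moduli of Hitchin pairs*, J. London Math. Soc. 49 (1994).

[CNS] E. Cliff, T. Nevins, S. Shen, *On the Kirwan map for moduli of Higgs bundles*, arXiv:1808.10311.

[DG] R. Donagi, D. Gaitsgory, *The gerbe of Higgs bundles*, arXiv:math/0005132.

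[Fa] G. Faltings, *Stable G-bundles and projective connections*, J. Algebraic Geom. 2 (1993).

[Gi] V. Ginzburg, *The global nilpotent variety is Lagrangian*, arXiv:alg-geom/9704005.

[Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[H1] N. J. Hitchin, *The self-duality equations on a Riemann surface*, Proc. London Math. Soc. 55 (1987).

[H2] N. J. Hitchin, *Stable bundles and integrable systems*, Duke Math. J. 54 (1987).

[HWW] N.-K. Ho, G. Wilkin, S. Wu, *Hitchin's equations on a nonorientable manifold*, arXiv:1211.0746.

[K1] B. Kostant, *The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group*, Amer. J. Math. 81 (1959).

[K2] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963).

[Ng] B. C. Ngô, *Le lemme fondamental pour les algèbres de Lie*, Publ. Math. IHÉS 111 (2010).

[SS] F. Schaffhauser, T. Scognamiglio, *Connected components of real loci in moduli spaces of vector and Higgs bundles over a Klein surface*, arXiv:2607.20161.

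[S1] C. T. Simpson, *Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization*, J. Amer. Math. Soc. 1 (1988).

[S2] C. T. Simpson, *Moduli of representations of the fundamental group of a smooth projective variety II*, Publ. Math. IHÉS 80 (1994).
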